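\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\e{{\rm e}}
\def\i{{\rm i}}
\def\O{{\mathcal O}}
\def\eps{\varepsilon}

\begin{document}

\title{Parabolic Multiplicity for Rational and Algebraic Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buff, Huguin and Vivas gave an arithmetic proof that a parabolic fixed point of $x^d+a$ has parabolic multiplicity $1$ when $d\geq 2$ is an integer. We prove that this holds for every rational exponent $d\neq\pm1$, although the map is then multivalued in general. It may fail for algebraic exponents. However, if it fails at a multiplier of order $n$ and $d$ is not a root of unity, then $d$ is algebraic of degree at least a constant times $n^{1/7}$. For the quadratic polynomial $\omega z(1-z)$, we prove the conjecture of the same authors for multipliers of odd prime power order, and their conjectured $2$-adic formula for multipliers of order $2^r(2^s-1)$.
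\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega_n$ be the set of primitive $n$-th roots of unity. If $\omega\in\Omega_n$ and $f(z)=\omega z+\O(z^2)$ is a power series, then
\[f^{\circ n}(z)=z+c(f)\,z^{n+1}+\O(z^{n+2})\]
for some number $c(f)$. One says that $f$ has parabolic multiplicity $1$ when $c(f)\neq0$. By a theorem of Fatou, this is the case whenever $f$ is an entire map with exactly one singular value (see \cite[\S10]{m}, \cite{be} and \cite[Theorem 1.1]{bhv}).

For $d\in\C$, consider the germ
\begin{equation}\label{eq:family}
F_{\omega,d}(z):=\omega\,\frac{(1+z)^d-1}{d}=\omega\sum_{N\geq1}(d-1)(d-2)\cdots(d-N+1)\frac{z^N}{N!},
\end{equation}
with $F_{\omega,0}(z)=\omega\log(1+z)$. If a branch of $x\mapsto x^d+a$ fixes a point $x_0\neq0$ with multiplier $\omega$, the substitution $x=x_0(1+z)$ turns it into $F_{\omega,d}$. When $d\geq2$ is an integer, $F_{\omega,d}$ is a unicritical polynomial, and Buff, Huguin and Vivas \cite{bhv} recently found an arithmetic proof that $c(F_{\omega,d})\neq0$. They work modulo a prime at which $\omega$ is congruent to $d$, so that the polynomial is close to a power map. Such a prime is supplied by the Bang--Zsigmondy Theorem.

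We show that this idea reaches beyond the scope of Fatou's theorem.

\begin{theo}\label{theo:rational}
If $d\in\Q\setminus\{-1,1\}$ and $\omega$ is a root of unity, then $F_{\omega,d}$ has parabolic multiplicity $1$.
\end{theo}

The exponents $\pm1$ give M\"obius maps and must be excluded. Fatou's argument applies when $d$ or $1/d$ is an integer. For the other rational exponents, $x^d+a$ is an algebraic correspondence, multivalued in both directions (see \cite{ss}). Its critical point has many orbits, and we know of no analytic proof.

The statement does not extend to all algebraic exponents. First, $F_{\omega,\omega}$ is linearizable. Second, we shall see in \S\ref{sec:small} that
\begin{equation}\label{eq:example}
c(F_{\omega,d})=0\quad\text{for}\quad\omega=\i\quad\text{and}\quad d=\frac{-5+12\i}{13}.
\end{equation}
Exceptions of the second kind are nevertheless rare.

\begin{theo}\label{theo:algebraic}
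There is an effectively computable constant $\kappa>0$ with the following property. Assume $\omega\in\Omega_n$ and $d\in\C$ is not a root of unity. If $c(F_{\omega,d})=0$, then $d$ is algebraic and
\[[\Q(d):\Q]\geq\kappa\,n^{1/7}.\]
In particular, for every $D$, there are only finitely many such pairs $(\omega,d)$ with $[\Q(d):\Q]\leq D$.
\end{theo}

In \cite{bhv}, the degree is fixed and the multiplier varies. We fix the multiplier and let the exponent vary. The number $(n+1)!\,c(F_{\omega,d})$ is then a polynomial in $d$ with coefficients in $\Z[\omega]$, and its derivative at $d=\omega$ is $n$ times a unit. Clearing factorials is also the starting point of the treatment of $\omega z\e^{-z}$ in \cite[Proposition B.1]{bst} and \cite[\S3]{bhv}. Both theorems rest on the following consequence.

\begin{prop}\label{prop:valuation}
Assume $\omega\in\Omega_n$, $d\in\Qbar$, and $v$ is a valuation on $\Qbar$ extending a $p$-adic valuation. If $v(d-\omega)>v(n)$, then
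\[v\bigl(c(F_{\omega,d})\bigr)=v(d-\omega)+v(n)-v\bigl((n+1)!\bigr).\]
\end{prop}

When $d\geq2$ is an integer of order $n\geq3$ modulo $p$, this is \cite[Proposition 1.5]{bhv}, in the sharp form given in the last remark of \cite[\S4]{bhv}.

We then turn to the polynomials $Q_\omega(z):=\omega z(1-z)$ and to the integers
\[\alpha_n:=\prod_{\omega\in\Omega_n}\bigl(-c(Q_\omega)\bigr).\]
Let $\varphi$ be Euler's function. It is shown in \cite{bhv} that $v_p(\alpha_n)\geq\varphi(n)/(p-1)$ for each prime $p$ dividing $n$, and two conjectures are made about the exact valuations.

\begin{theo}\label{theo:odd}
Let $p$ be an odd prime.
\begin{enumerate}
\item If $n=p^r$ with $r\geq1$, then $v_p(\alpha_n)=p^{r-1}$ and $\alpha_n/p^{v_p(\alpha_n)}\equiv1\pmod n$.
\item If $p$ does not divide $k$, then the equality $v_p(\alpha_{kp^r})=\varphi(kp^r)/(p-1)$ holds either for all $r\geq1$ or for no $r\geq1$.
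\end{enumerate}
\end{theo}

The first assertion is \cite[Conjecture 5.3]{bhv}, proved there for $r=1$. The second explains why the exceptions in \cite[Table 2]{bhv} come in geometric progressions. We deduce both from work of Rivera-Letelier \cite{rl} and Lindahl and Rivera-Letelier \cite{lrl} on minimally ramified series. The prime $2$ requires a different argument.

\begin{theo}\label{theo:two}
Assume $n=2^rk$ with $k=2^s-1$ and $r,s\geq1$. Let $v$ be any extension of $v_2$ to $\Qbar$. For every $\omega\in\Omega_n$,
\[v\bigl(c(Q_\omega)\bigr)=r+s-2+2^{1-r}.\]
Consequently, $v_2(\alpha_n)=s\varphi(n)+\bigl((r-2)2^{r-1}+1\bigr)\varphi(k)$.
\end{theo}

In the notation of \cite{bhv}, we have $\hat\alpha_n=2^{-s\varphi(n)}\alpha_n$ for these values of $n$. So Theorem~\ref{theo:two} settles \cite[Conjecture 5.4(3)]{bhv}, of which the cases $r=0$ and $r=1$ are proved in that paper.

Two questions remain open. We do not know whether Theorem~\ref{theo:rational} holds for all real $d\neq\pm1$; by Theorem~\ref{theo:algebraic}, there are at most finitely many counterexamples of each degree, and no transcendental ones. We also do not settle the parts of \cite[Conjecture 5.4]{bhv} in which the odd part of $n$ is not of the form $2^s-1$.

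\section{Preliminaries}

We write $[z^N]f$ for the coefficient of $z^N$ in a series $f$. When a valuation $v$ on $\Qbar$ above a prime $p$ has been chosen, it is normalized by $v(p)=1$, its valuation ring is $\oo$, and a bar denotes reduction to the residue field $\overline\F_p$.

\subsection{The resonant coefficient}

Fix $\omega\in\Omega_n$ and $f(z)=\omega z+\O(z^2)$. If $f^{\circ n}(z)=z+bz^{m+1}+\cdots$ with $b\neq0$, the commutation of $f$ and $f^{\circ n}$ forces $\omega^m=1$. This justifies the definition of $c(f)$. The following rules are immediate:
\begin{itemize}
\item if $h(z)=\rho z+\O(z^2)$ with $\rho\neq0$, then $c(h^{-1}\circ f\circ h)=\rho^nc(f)$;
\item $c(f^{-1})=-c(f)$;
\item if $f(z)=\omega z+\omega Rz^{n+1}+\O(z^{n+2})$, then $c(f)=nR$.
\end{itemize}

\begin{lemma}\label{lem:variation}
If $f_\eps(z)=\omega z+\eps\xi(z)+\O(\eps^2)$ is a family of series with multiplier $\omega$, then
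\[c(f_\eps)=\eps\,\frac n\omega\,[z^{n+1}]\xi+\O(\eps^2).\]
\end{lemma}

\begin{proof}
We have $f_\eps^{\circ n}(z)=z+\eps\sum_{j=0}^{n-1}\omega^{n-1-j}\xi(\omega^jz)+\O(\eps^2)$. Each term of the sum contributes $\omega^{-1}[z^{n+1}]\xi$ to the coefficient of $z^{n+1}$.
\end{proof}

\subsection{Hurwitz series}

Let $\mathcal R$ be an integral domain of characteristic $0$. A Hurwitz series over $\mathcal R$ is a series $\sum_{N\geq1}a_Nz^N/N!$ with all $a_N\in\mathcal R$. By Fa\`a di Bruno's formula, a composition of Hurwitz series is a Hurwitz series, and those for which $a_1$ is a unit form a group.

\subsection{Binary expansions}

Let $\sigma(N)$ be the sum of the binary digits of $N$. Legendre's formula gives
\begin{equation}\label{eq:legendre}
v_2(N!)=N-\sigma(N),\quad\text{whence}\quad v_2(N)+\sigma(N)-1=\sigma(N-1).
\end{equation}

\begin{lemma}\label{lem:digits}
If $N$ is a positive multiple of $2^s-1$, then $\sigma(N)\geq s$.
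\end{lemma}

\begin{proof}
If $N\geq2^s$, replace $N$ by the sum of its digits in base $2^s$. This is a smaller positive multiple of $2^s-1$, and $\sigma$ does not increase because it is subadditive. The process ends at $2^s-1$.
\end{proof}

\subsection{Results from Diophantine analysis}

We use the Bang--Zsigmondy Theorem \cite{z} in the following form.

\begin{theo}\label{theo:zs}
Assume $x>1$ is rational, $m\geq3$ and $(x,m)\neq(2,6)$. Then there is a prime $p$ such that $x$ is a $p$-adic unit of order exactly $m$ modulo $p$.
\end{theo}

Let $h$ be the absolute logarithmic Weil height. The first inequality below is due to Dobrowolski \cite{do}. The second is a special case of Matveev's theorem \cite{ma} (see \cite[Theorem 9.4]{bms}).

\begin{theo}\label{theo:heights}
There is an effective absolute constant $C$ such that, if $x\in\C^\ast$ is algebraic of degree $D$ and is not a root of unity, then
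\[\frac1{h(x)}\leq CD(\log2D)^3\]
and, for every $n\geq2$,
\[-\log|x^n-1|\leq CD^2(\log2D)\bigl(1+Dh(x)\bigr)\log n.\]
\end{theo}

\section{Unicritical germs}

For $\omega\in\Omega_n$, set
\[A_\omega(d):=(n+1)!\,c(F_{\omega,d}).\]

\subsection{Dependence on the exponent}

\begin{prop}\label{prop:A}
The function $A_\omega$ is a polynomial of degree at most $n$ with coefficients in $\Z[\omega]$. Moreover,
\[A_\omega(\omega)=0\quad\text{and}\quad A_\omega'(\omega)=(-1)^{n+1}\frac n\omega.\]
\end{prop}

\begin{proof}
By Equation~\eqref{eq:family}, $F_{\omega,d}$ is a Hurwitz series over $\Z[\omega][d]$ whose coefficient of $z^N$ has degree at most $N-1$ in $d$. Both properties are preserved under composition. This proves the first assertion.

The change of variable $z=\e^u-1$ is tangent to the identity and conjugates $F_{\omega,d}$ to
\[\log\Bigl(1+\frac\omega d\bigl(\e^{du}-1\bigr)\Bigr)=du+\log\Bigl(1+\frac{d-\omega}d\bigl(\e^{-du}-1\bigr)\Bigr).\]
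For $d=\omega+\eps$, this is
\[\omega u+\eps\xi(u)+\O(\eps^2)\quad\text{with}\quad\xi(u)=u+\frac{\e^{-\omega u}-1}\omega.\]
Since $\omega^n=1$, we have $[u^{n+1}]\xi=(-1)^{n+1}/(n+1)!$. Lemma~\ref{lem:variation} gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:valuation}]
By Proposition~\ref{prop:A}, there is a polynomial $B$ with coefficients in $\Z[\omega]$ such that
\[A_\omega(d)=(d-\omega)\Bigl((-1)^{n+1}\frac n\omega+(d-\omega)B(d)\Bigr).\]
If $v(d-\omega)>v(n)$, then $d\in\oo$, so that $B(d)\in\oo$. The second factor therefore has valuation $v(n)$.
\end{proof}

\subsection{The cases $n\leq4$}\label{sec:small}

The map $F_{\omega,1}$ is a rotation. For $n\geq2$, the map $F_{\omega,-1}(z)=\omega z/(1+z)$ is a M\"obius map of order $n$. So $A_\omega$ vanishes at $1$ and $\omega$, and also at $-1$ if $n\geq2$. For $n\leq3$, these are exactly $n$ distinct roots. Since $A_\omega$ is nonzero and has degree at most $n$, it has no other root.

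Now take $n=4$ and $\omega=\i$, so that $A_\i(d)=(d^2-1)(d-\i)(\beta d+\gamma)$. The derivative of $F_{\i,d}$ with respect to $d$ at $d=1$ is $\i\bigl((1+z)\log(1+z)-z\bigr)$, whose coefficient of $z^5$ is $-\i/20$. Lemma~\ref{lem:variation} yields $A_\i'(1)=-24$, and Proposition~\ref{prop:A} yields $A_\i'(\i)=4\i$. Solving for $\beta$ and $\gamma$, we find
\[A_\i(d)=-(d^2-1)(d-\i)\bigl((1+5\i)d+5+\i\bigr).\]
This proves \eqref{eq:example}. As a check, $Q_\omega(z)=-\frac12F_{\omega,2}(-2z)$, so that $\alpha_4=|16A_\i(2)/120|^2=136$, in agreement with \cite[Table 1]{bhv}.

\subsection{Rational exponents}

\begin{proof}[Proof of Theorem~\ref{theo:rational}]
The inverse of $F_{\omega,0}$ is $z\mapsto\e^{z/\omega}-1$, which has a single singular value. So the case $d=0$ follows from Fatou's theorem. This is the only case in which we use it.

For $d\neq0$, the change of variable $y=dz/\omega$ conjugates $F_{\omega,d}^{-1}$ to $F_{1/\omega,1/d}$. We may thus assume that $|d|>1$. By \S\ref{sec:small}, we may also assume that $n\geq4$. The case $(d,n)=(2,6)$ is contained in Theorem~\ref{theo:two}, whose proof is independent of the present section.

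In the remaining cases, there is a prime $p$ modulo which $d$ has order exactly $n$. If $d>1$, this is Theorem~\ref{theo:zs}. If $d<-1$, apply that theorem to $x=-d$ with
\[m=\begin{cases}2n&\text{if $n$ is odd},\\ n/2&\text{if }n\equiv2\pmod4,\\ n&\text{if }n\equiv0\pmod4,\end{cases}\]
noting that $m\geq3$ and $m\neq6$.

Since $n$ divides $p-1$, the prime $p$ does not divide $n$, and the elements of $\Omega_n$ reduce to the elements of order $n$ in $\overline\F_p^\times$. As $d$ is rational and the elements of $\Omega_n$ are Galois conjugate, some valuation $v$ above $p$ satisfies $v(d-\omega)>0=v(n)$. Since $d\neq\omega$, Proposition~\ref{prop:valuation} shows that $c(F_{\omega,d})$ has finite valuation.
\end{proof}

\subsection{Algebraic exponents}

We follow the usual scheme for producing primitive divisors, which combines the product formula with a lower bound for linear forms in logarithms; see Schinzel \cite{sc}, Baker, Ih and Rumely \cite{bir}, and Yap \cite{yap}. We need a prime adapted to one prescribed root of unity and a bound which is polynomial in the degree, so we give the details.

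\begin{lemma}\label{lem:arch}
Assume $n\geq2$, $\zeta\in\Omega_n$, and $H$ is a subgroup of $(\Z/n\Z)^\times$. If $y\in\C$, $|y|\leq1$ and $y^n\neq1$, then
\[-\sum_{j\in H}\log|1-y\zeta^j|\leq n^{2/3}(3+\log n)+2\log\frac{3n}{|1-y^n|}.\]
\end{lemma}

\begin{proof}
Set $t:=n^{-1/3}$ and $y_j:=y\zeta^j$. Since $|1-(1-t)y_j|\leq|1-y_j|+t$, the left side is at most $\Sigma_1+\Sigma_2$, where
\[\Sigma_1:=-\sum_{j\in H}\log|1-(1-t)y_j|\quad\text{and}\quad\Sigma_2:=\sum_{j\in H}\log\Bigl(1+\frac t{|1-y_j|}\Bigr).\]

For $m\geq1$, set $S_m:=\sum_{j\in H}\zeta^{jm}$. Parseval's identity gives $\sum_{m=1}^n|S_m|^2=n|H|$. In addition, $S_{jm}=S_m$ for $j\in H$, and $jm$ takes at least $|H|/m$ values modulo $n$. Hence $|S_m|\leq\sqrt{nm}$. Expanding the logarithm, we obtain
\[\Sigma_1\leq\sum_{m\geq1}\frac{(1-t)^m}m|S_m|\leq\sqrt n\int_0^\infty\frac{\e^{-tx}}{\sqrt x}\,{\rm d}x=\sqrt\pi\,n^{2/3}.\]

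To bound $\Sigma_2$, we may assume $y\neq0$. Choose arguments in $(-\pi,\pi]$, so that $|1-y_j|\geq|\arg y_j|/\pi$. For each integer $m\geq0$, at most two indices $j$ satisfy
\[\frac{2\pi m}n\leq|\arg y_j|<\frac{2\pi(m+1)}n.\]
If $m\geq1$, then $|1-y_j|\geq2m/n$. These indices contribute in total at most
\[\sum_{m=1}^n\frac{tn}m\leq n^{2/3}(1+\log n).\]
If $m=0$, we use $|1-y_j|\geq|1-y^n|/n$. Each of these indices contributes at most $\log(3n/|1-y^n|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:algebraic}]
The number $d$ is a root of the nonzero polynomial $A_\omega$, so it is algebraic. By Theorem~\ref{theo:rational}, $d\neq0$. We may assume $n\geq2$. Set $L:=\Q(d)$ and $D:=[L:\Q]$.

The conjugates of $\omega$ over $L$ are the $\omega^j$ with $j\in H$, where $H$ is a subgroup of $(\Z/n\Z)^\times$ and $|H|\geq\varphi(n)/D$. By Galois conjugation, $c(F_{\omega^j,d})=0$ for all $j\in H$. Since $d$ is not a root of unity,
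\[X:=\prod_{j\in H}(d-\omega^j)\in L^\ast.\]
For each place $w$ of $L$, let $|\cdot|_w$ be an absolute value on $\Qbar$ inducing $w$ and extending a standard absolute value on $\Q$. Set
\[N_w:=\frac{[L_w:\Q_w]}D\quad\text{and}\quad e_w:=|H|\log\max(1,|d|_w)-\log|X|_w.\]
The product formula reads
\begin{equation}\label{eq:product}
\sum_wN_we_w=|H|\,h(d).
\end{equation}

Assume $w$ is finite. If $|d|_w>1$, then $e_w=0$. Otherwise, choose $j_0\in H$ minimizing $|d-\omega^{j_0}|_w$. Proposition~\ref{prop:valuation} implies that $|d-\omega^{j_0}|_w\geq|n|_w$. For $j\neq j_0$, the ultrametric inequality gives $|d-\omega^j|_w\geq|\omega^{j_0}-\omega^j|_w$. Since $\prod_{i=1}^{n-1}(1-\omega^i)=n$ and each factor has absolute value at most $1$, we get $|X|_w\geq|n|_w^2$. In both cases $e_w\leq-2\log|n|_w$. So the finite places contribute at most $2\log n$ to \eqref{eq:product}.

Assume $w$ is infinite, and embed $\Qbar$ in $\C$ accordingly. Then $e_w$ is the left side of Lemma~\ref{lem:arch}, with $(y,\zeta)=(1/d,\omega)$ if $|d|_w\geq1$ and $(y,\zeta)=(d,1/\omega)$ otherwise. The weights of the infinite places add up to $1$. Using the second inequality of Theorem~\ref{theo:heights}, we deduce from \eqref{eq:product} that
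\[\frac{\varphi(n)}D\,h(d)\leq C_1\Bigl(n^{2/3}+D^2(\log2D)\bigl(1+Dh(d)\bigr)\Bigr)\log n,\]
where $C_1$, like $C_2$ below, is an effective absolute constant.

Suppose that $D\leq n^{1/7}$. Multiplying by $D/h(d)$ and using the first inequality of Theorem~\ref{theo:heights}, we obtain
\[\varphi(n)\leq C_2\bigl(D^2n^{2/3}+D^4\bigr)(\log n)^5\leq2C_2\,n^{20/21}(\log n)^5.\]
This bounds $n$ by an effective absolute constant, and the existence of $\kappa$ follows. The last assertion holds because each $A_\omega$ has finitely many roots.
\end{proof}

\section{The quadratic family}

In this section, $v$ is a valuation on $\Qbar$ above a prime $p$. Note that
\[v_p(\alpha_n)=\sum_{\omega\in\Omega_n}v\bigl(c(Q_\omega)\bigr).\]

\subsection{When $n$ is a multiple of an odd prime}

Assume $p$ is odd and $\gamma\in\overline\F_p^\times$ has order $k$. For $j\geq0$, set
\[i_j:=\ord_{z=0}\bigl(Q_\gamma^{\circ kp^j}(z)-z\bigr)-1.\]
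These numbers are finite since $Q_\gamma$ has degree $2$. They are positive multiples of $k$ since $Q_\gamma$ commutes with its iterates. The polynomial $Q_\gamma$ is \emph{minimally ramified} if $i_j=k(1+p+\cdots+p^j)$ for all $j\geq0$. We use the following known results; see \cite[\S1.4 and \S3.2]{lrl} and \cite[Exemple 3.19]{rl}, where they are stated for the conjugate polynomial $\gamma z+z^2$.

\begin{theo}\label{theo:lrl}
If $i_1=k(1+p)$, then $Q_\gamma$ is minimally ramified. Moreover, $Q_1$ is minimally ramified.
\end{theo}

The next proposition is the parabolic counterpart of the link between optimal cycles and minimal ramification found in \cite{lrl}, and its proof uses the same quotient.

\begin{prop}\label{prop:ramified}
Assume $n=kp^r$ with $p\nmid k$ and $r\geq1$, and let $\omega\in\Omega_n$. Then $v\bigl(c(Q_\omega)\bigr)\geq1/(p-1)$, with equality if and only if $Q_{\bar\omega}$ is minimally ramified.
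\end{prop}

\begin{proof}
The reduction $\gamma:=\bar\omega$ has order $k$. The polynomial $Q_\omega^{\circ n/p}(z)-z$ divides $Q_\omega^{\circ n}(z)-z$ in $\oo[z]$, and the quotient is
\[E(z)=\frac{c(Q_\omega)}{\omega^{n/p}-1}\,z^n+\O(z^{n+1}).\]
Since $\omega^{n/p}\in\Omega_p$, we have $v(\omega^{n/p}-1)=1/(p-1)$. Also, $\bar E$ has order $i_r-i_{r-1}$ at $0$. Therefore
\[v\bigl(c(Q_\omega)\bigr)\geq\frac1{p-1}\quad\text{and}\quad i_r-i_{r-1}\geq kp^r,\]
and one inequality is an equality if and only if the other is. This happens if $Q_\gamma$ is minimally ramified.

Conversely, assume $i_r-i_{r-1}=kp^r$. For every $j\geq1$, the element $\gamma$ is the reduction of an element of $\Omega_{kp^j}$. So the previous argument gives
\begin{equation}\label{eq:increments}
i_0\geq k\quad\text{and}\quad i_j-i_{j-1}\geq kp^j\quad\text{for all }j\geq1.
\end{equation}
Set $g:=Q_\gamma^{\circ n/p}$. The operator $\Delta\colon\psi\mapsto\psi\circ g-\psi$ raises the order at $0$ by at least $i_{r-1}$, and $\Delta^p(z)=g^{\circ p}(z)-z$ in characteristic $p$. Thus $i_r\geq p\,i_{r-1}$, that is, $(p-1)i_{r-1}\leq kp^r$. Since $k$ divides $i_{r-1}$ and $p\geq3$,
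\[i_{r-1}\leq k\Bigl\lfloor\frac{p^r}{p-1}\Bigr\rfloor=k(1+p+\cdots+p^{r-1}).\]
It follows that the inequalities \eqref{eq:increments} are equalities for $i_0$ and for all $j\leq r$. In particular $i_1=k(1+p)$, and Theorem~\ref{theo:lrl} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:odd}]
By Proposition~\ref{prop:ramified}, the equality $v_p(\alpha_{kp^r})=\varphi(kp^r)/(p-1)$ holds if and only if $Q_\gamma$ is minimally ramified for every $\gamma\in\overline\F_p^\times$ of order $k$. This condition does not involve $r$, which proves (2). By Theorem~\ref{theo:lrl}, it is satisfied for $k=1$.

Now let $n=p^r$ and $\omega\in\Omega_n$, and denote by ${\rm N}$ the norm from $\Q_p(\omega)$ to $\Q_p$. This extension has degree $\varphi(n)$, and $-c(Q_\omega)=(1-\omega^{n/p})u$ for some unit $u$. Hence
\[\alpha_n={\rm N}(1-\omega^{n/p})\,{\rm N}(u)=p^{p^{r-1}}\,{\rm N}(u).\]
The norm group of $\Q_p(\omega)/\Q_p$ is $p^\Z\times(1+p^r\Z_p)$ (see \cite[Chapter V, \S1]{n}). So ${\rm N}(u)\equiv1\pmod{p^r}$, which proves (1).
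\end{proof}

\subsection{When $n=2^r(2^s-1)$}

The rest of the paper is devoted to Theorem~\ref{theo:two}. We take $p=2$, fix $r,s\geq1$, and set
\[q:=2^s,\quad k:=q-1,\quad n:=2^rk.\]
Fix $\omega\in\Omega_n$. Then $\bar\omega$ has order $k$ and $\omega^k\in\Omega_{2^r}$. Set
\[\varpi:=\omega^k-1\quad\text{and}\quad\eps:=v(\varpi)=2^{1-r}.\]

\subsubsection{A normal form}

We first remove the terms whose divisors are units. The bound by binary digit sums used here is the one which appears, for the linearizing series, in \cite[\S5.2]{bhv}.

\begin{lemma}\label{lem:normal}
The polynomial $Q_\omega$ is conjugate, by a series tangent to the identity, to
\[f(z)=\omega\Bigl(z+\sum_{m\geq1}b_mz^{mk+1}\Bigr),\]
where $b_m\in\oo$ and $(mk+1)b_m\in q\oo$ for all $m\geq1$, and $b_1$ is a unit.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the set of series $\psi(z)=\sum_{N\geq1}a_Nz^N$ such that $v(a_1)=0$ and $v(a_N)\geq\sigma(N)-1$ for all $N$. By \eqref{eq:legendre}, the latter inequalities say that $2\psi(z/2)$ is a Hurwitz series over $\oo$. So $\mathcal G$ is a group, and it contains $Q_\omega$.

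Assume $\psi\in\mathcal G$ has multiplier $\omega$ and $k$ does not divide $N-1$. Then $\omega^N-\omega$ is a unit, so that $z+a_Nz^N/(\omega^N-\omega)$ belongs to $\mathcal G$. Conjugating by this polynomial removes the term of degree $N$ from $\psi$ and does not change the lower terms. Doing so for increasing values of $N$, we find $\phi\in\mathcal G$, tangent to the identity, such that $f:=\phi^{-1}\circ Q_\omega\circ\phi\in\mathcal G$ has the required shape. By \eqref{eq:legendre} and Lemma~\ref{lem:digits},
\[v\bigl((mk+1)b_m\bigr)\geq v(mk+1)+\sigma(mk+1)-1=\sigma(mk)\geq s.\]

The reduction of an element of $\mathcal G$ involves only the monomials $z^{2^i}$. Write $\bar\phi=\sum_{i\geq0}\phi_iz^{2^i}$ with $\phi_0=1$. Comparing the coefficients of $z^{2^i}$ in $\bar\phi\circ\bar f=\bar\omega(\bar\phi+\bar\phi^2)$, and using $\bar\omega^k=1$ for $i=s$, we get
\[\bigl(\bar\omega^{2^i-1}-1\bigr)\phi_i=\phi_{i-1}^2\quad\text{for }1\leq i<s,\qquad\text{and}\qquad\bar b_1=\phi_{s-1}^2.\]
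Thus $\phi_0,\ldots,\phi_{s-1}$ and $\bar b_1$ are nonzero.
\end{proof}

Choose $\rho$ with $\rho^k=\varpi/b_1$, and set $g(z):=f(\rho z)/\rho$. Since $v(\rho^n)=2^r\eps=2$,
\begin{equation}\label{eq:scale}
v\bigl(c(g)\bigr)=v\bigl(c(Q_\omega)\bigr)+2.
\end{equation}
By Lemma~\ref{lem:normal}, we may write
\[g(z)=\omega\bigl(z+\varpi z^q+\varpi^2U(z)\bigr),\]
where $U\in z^{2k+1}\oo[[z^k]]$ and $U'=qV$ for some $V\in z^{2k}\oo[[z^k]]$.

\subsubsection{Linearization up to order $n$}

We look for a polynomial
\[G(z)=\sum_{m=0}^{2^r-1}G_mz^{mk+1}\quad\text{with}\quad G_0=1,\]
and a number $R$ such that $g\circ G(z)=G(\omega z)+\omega Rz^{n+1}+\O(z^{n+2})$. This means that
\begin{equation}\label{eq:lin}
\frac{G(\omega z)}\omega-G(z)+Rz^{n+1}=\varpi G^q+\varpi^2\,U\circ G+\O(z^{n+2}).
\end{equation}
Only exponents congruent to $1$ modulo $k$ occur. For $0<m<2^r$, the coefficient of $z^{mk+1}$ gives
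\begin{equation}\label{eq:first}
(\omega^{mk}-1)G_m=\varpi\,[z^{mk+1}]\bigl(G^q+\varpi\,U\circ G\bigr).
\end{equation}
The right side involves only $G_0,\ldots,G_{m-1}$, and $\omega^{mk}\neq1$. So $G$ is uniquely determined, and so is $R$. Since $G^{-1}\circ g\circ G(z)=\omega z+\omega Rz^{n+1}+\O(z^{n+2})$, we have
\begin{equation}\label{eq:cg}
c(g)=nR.
\end{equation}

For even $m$, the divisor $\omega^{mk}-1$ is too small for \eqref{eq:first} to be useful. We differentiate \eqref{eq:lin} instead. With
\[W:=G'\cdot\bigl(G^k+\varpi\,V\circ G\bigr),\]
we obtain
\begin{align}
(\omega^{mk}-1)(mk+1)G_m&=q\varpi\,[z^{mk}]W\quad\text{for }0<m<2^r,\label{eq:second}\\
(n+1)R&=q\varpi\,[z^n]W.\label{eq:R}
\end{align}
Again, $[z^{mk}]W$ involves only $G_0,\ldots,G_{m-1}$.

\begin{lemma}\label{lem:G}
The polynomial $G$ has coefficients in $\oo$, and
\[\bar G\equiv\Gamma\pmod{z^{n+1}}\quad\text{where}\quad\Gamma(z):=\sum_{j\geq0}z^{q^j}.\]
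\end{lemma}

\begin{proof}
We show by induction on $m$, for $0<m<2^r$, that $G_m\in\oo$ and $\bar G_m=[z^{mk+1}]\bar G^q$. The last coefficient is computed from $\bar G_0,\ldots,\bar G_{m-1}$.

If $m$ is odd, then $(\omega^{mk}-1)/\varpi=1+\omega^k+\cdots+\omega^{(m-1)k}$ reduces to $1$. The claim follows from \eqref{eq:first}.

If $m$ is even, then $mk+1$ is odd. In addition, $v(\omega^{mk}-1)\leq1$, because $\omega^{mk}$ is a nontrivial root of unity of $2$-power order. By \eqref{eq:second},
\[v(G_m)\geq s+\eps-1>0.\]
So $\bar G_m=0$. The coefficient $[z^{mk+1}]\bar G^q$ also vanishes, since a square in characteristic $2$ contains only even powers of $z$.

We have proved that $\bar G\equiv z+\bar G^q\pmod{z^{n+1}}$. The only solution vanishing at $0$ is $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:two}]
By Lemma~\ref{lem:G}, $W$ has coefficients in $\oo$ and $\bar G'=1$. Hence $[z^n]\bar W=[z^n]\Gamma^k$. Since $k=1+2+\cdots+2^{s-1}$,
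\[\Gamma^k=\prod_{i=0}^{s-1}\Gamma^{2^i}=\prod_{i=0}^{s-1}\ \sum_{j\geq0}z^{2^{i+sj}}.\]
So $[z^n]\Gamma^k$ counts, modulo $2$, the ways of writing $n$ as a sum of $s$ powers of $2$ with one exponent in each residue class modulo $s$. Such powers are distinct, and therefore form the binary expansion of $n$. This expansion is
\[n=2^r+2^{r+1}+\cdots+2^{r+s-1},\]
which does have one exponent in each class. Thus $[z^n]\bar W=1$.

As $n+1$ is odd, \eqref{eq:R} yields $v(R)=s+\eps$. By \eqref{eq:cg} and \eqref{eq:scale},
\[v\bigl(c(Q_\omega)\bigr)=r+s+\eps-2.\]
Summing over the $\varphi(n)=2^{r-1}\varphi(k)$ elements of $\Omega_n$ gives the formula for $v_2(\alpha_n)$.
\end{proof}

\begin{remark}
For $n=4$, $6$, $8$ and $12$, the theorem gives $v_2(\alpha_n)=3$, $4$, $9$ and $10$. These values agree with \cite[Table 1]{bhv}.
\end{remark}

\end{document}
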